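\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\wap}{\operatorname{WAP}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\aone}{\mathbin{\Box}}
\newcommand{\atwo}{\mathbin{\Diamond}}

\begin{document}

\title{Ultrapowers and Arens products without local reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Daws says that the bidual of an Arens regular Banach algebra
embeds isometrically into an ultrapower of the algebra, in such a way that
multiplication in the ultrapower induces the Arens product. The original
proof rests on Behrends's refinement of the Principle of Local Reflexivity.
We give a short proof from the theorems of Goldstine and Mazur alone. We
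work with nonlinear maps, and a single convexity argument supplies both the
linearity of the embedding and the formula for the product.
\end{abstract}

\section{Introduction}

Let $\mc A$ be a Banach algebra. An ultrapower $(\mc A)_{\mc U}$ carries a
coordinatewise product, and taking weak$^*$-limits gives a contraction
$\sigma_{\mc U}:(\mc A)_{\mc U}\to\mc A''$. Every linear right inverse $K$
of $\sigma_{\mc U}$ therefore produces a bilinear operation
\[ \Phi\star\Psi=\sigma_{\mc U}\big(K(\Phi)K(\Psi)\big)
   \qquad(\Phi,\Psi\in\mc A''). \]
Such operations were studied by Godefroy and Iochum \cite{GI} and by Iochum
and Loupias \cite{IL}. For a C$^*$-algebra, any isometric $K$ which fixes
$\mc A$ gives the Arens product, while for $\ell^1$ with pointwise
multiplication some such $K$ does not (see \cite{GI}). Daws proved in
\cite[Theorem~4.2]{Daws} that for every Arens regular $\mc A$ one can choose
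$\mc U$, and an isometric $K$ fixing $\mc A$, so that $\star$ is the Arens
product.

The only earlier proof that we know is the one in \cite{Daws}. It starts
from the identity $\mc B(M,E)''=\mc B(M,E'')$, for finite-dimensional $M$,
and from Behrends's theorem on local reflexivity with exact and approximate
side conditions \cite[Theorem~2.3]{Beh}. A calculation of second adjoints
and an estimate over a finite net lead to a Principle of Local Reflexivity
for algebras. The resulting almost isometric maps on finite-dimensional
subspaces are then assembled into $K$.

We shall bypass the finite-dimensional theory altogether, including the
classical Principle of Local Reflexivity. Two observations make this
possible. The coordinates of a linear map into an ultrapower need only be
linear in the limit; and a contractive right inverse of a contraction is
automatically an isometry. We may thus approximate each point of $\mc A''$
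separately, using Goldstine's theorem. The errors in linearity tend weakly
to zero, and by Arens regularity so do the errors which control the product.
Convex combinations make all of them tend to zero in norm.

Passing from weak to norm convergence in this way is Day's device from the
theory of amenability \cite{Day}. The quantity that we use to control the
product, labelled (c) below, is taken from the proof of
\cite[Theorem~4.1]{Daws}, as is the way in which Arens regularity is applied
to it. Linear relations are also treated as constraints in the elementary
proofs of local reflexivity by Stegall \cite{Steg} and Mart\'{\i}nez-Abej\'on
\cite{MA}. For polynomials, Davie and Gamelin \cite{DG} use averages to
replace iterated limits by single ones, and Carando and Galicer \cite{CG}
adapt their method to ultrapowers. The contribution here is to obtain the
embedding and the product formula together, from one application of Mazur's
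theorem.

The complete proof occupies Sections~\ref{sec:convex} and~\ref{sec:alg}. We
then show that the same argument handles modules and weakly almost periodic
functionals. Lastly, we recover Daws's Principle of Local Reflexivity for
algebras as a corollary.

\subsection{Notation and basic concepts}

The scalars may be real or complex. The dual of a Banach space $E$ is
denoted by $E'$, and the pairing by $\ip{\cdot}{\cdot}$. We regard $E$ as a
subspace of $E''$ through the canonical map $\kappa_E$. We shall use two
consequences of the Hahn--Banach theorem (see \cite[Chapter~2]{Meg}):
\begin{itemize}
\item \emph{Goldstine's theorem}: the closed unit ball of $E$ is
   weak$^*$-dense in the closed unit ball of $E''$;
\item \emph{Mazur's theorem}: the weak closure and the norm closure of a
   convex subset of $E$ coincide.
\end{itemize}

For an ultrafilter $\mc U$ on a set $I$, the \emph{ultrapower} $(E)_{\mc U}$
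consists of the bounded families $(x_i)_{i\in I}$ in $E$, with
$\|(x_i)\|=\lim_{i\to\mc U}\|x_i\|$, where families at distance zero are
identified (see \cite{Hein}). The \emph{canonical map} $E\to(E)_{\mc U}$
takes a vector to the corresponding constant family. The formula
\[ \ip{\sigma_{\mc U}((x_i))}{\mu}=\lim_{i\to\mc U}\ip{\mu}{x_i}
   \qquad(\mu\in E') \]
defines a linear contraction $\sigma_{\mc U}:(E)_{\mc U}\to E''$. An
ultrafilter is \emph{countably-incomplete} if it contains a sequence of sets
with empty intersection. This is a standing requirement in \cite{Daws}, and
our ultrafilters will meet it.

Let $\mc A$ be a Banach algebra. For $a,b\in\mc A$, $\mu\in\mc A'$ and
$\Phi,\Psi\in\mc A''$, put
\begin{align*}
\ip{a\cdot\mu}{b}&=\ip{\mu}{ba}, &
\ip{\mu\cdot a}{b}&=\ip{\mu}{ab},\\
\ip{\Phi\cdot\mu}{a}&=\ip{\Phi}{\mu\cdot a}, &
\ip{\mu\cdot\Phi}{a}&=\ip{\Phi}{a\cdot\mu},\\
\ip{\Phi\aone\Psi}{\mu}&=\ip{\Phi}{\Psi\cdot\mu}, &
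\ip{\Phi\atwo\Psi}{\mu}&=\ip{\Psi}{\mu\cdot\Phi}.
\end{align*}
The last line defines the two \emph{Arens products} \cite{Arens}, and
$\mc A$ is \emph{Arens regular} if they are equal.

\section{A convexity lemma}\label{sec:convex}

We record Day's argument in the form that we need.

\begin{lemma}\label{day}
Let $C$ be a convex subset of a vector space, and let $(D_s)_{s\in S}$ be a
family of affine maps $D_s:C\to F_s$ into Banach spaces. Suppose that $C$
contains a net $(g_\alpha)$ such that $D_s(g_\alpha)\to0$ weakly for every
$s$. Then there are a family $(f_i)_{i\in I}$ in $C$ and a
countably-incomplete ultrafilter $\mc U$ on $I$ such that
\[ \lim_{i\to\mc U}\|D_s(f_i)\|=0\qquad(s\in S). \]
\end{lemma}
\begin{proof}
Let $I$ be the set of pairs $(J,n)$, with $J\subseteq S$ finite and
$n\in\mathbb N$, directed by increasing $J$ and $n$. For $i=(J,n)$, the set
$\{(D_s(f))_{s\in J}:f\in C\}$ is convex in the finite direct sum
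$\bigoplus_{s\in J}F_s$, and has $0$ in its weak closure. Mazur's theorem
gives $f_i\in C$ with $\|D_s(f_i)\|<1/n$ for all $s\in J$. Take any
ultrafilter $\mc U$ containing the tails of $I$. It is countably-incomplete,
since it contains $\{(J,n):n\geq m\}$ for every $m$.
\end{proof}

\section{Ultrapowers of algebras}\label{sec:alg}

We can now prove \cite[Theorem~4.2]{Daws}.

\begin{theorem}\label{main}
For every Arens regular Banach algebra $\mc A$, there are a
countably-incomplete ultrafilter $\mc U$ and a linear isometry
$K:\mc A''\to(\mc A)_{\mc U}$ such that:
\begin{enumerate}
\item $\sigma_{\mc U}(K(\Phi))=\Phi$ for $\Phi\in\mc A''$;
\item $K$ restricts on $\mc A$ to the canonical map
   $\mc A\to(\mc A)_{\mc U}$;
\item $\sigma_{\mc U}(K(\Phi)K(\Psi))=\Phi\aone\Psi=\Phi\atwo\Psi$ for
   $\Phi,\Psi\in\mc A''$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be the convex set of all functions $f:\mc A''\to\mc A$, not assumed
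linear or continuous, such that
\[ \|f(\Phi)\|\leq\|\Phi\|\quad(\Phi\in\mc A''),\qquad
   f(a)=a\quad(a\in\mc A). \]
Given a finite set $N\subseteq\mc A'$ and $n\in\mathbb N$, apply Goldstine's
theorem to each $\Phi\in\mc A''\setminus\mc A$ separately. This gives
$g_{N,n}\in C$ with $|\ip{\mu}{g_{N,n}(\Phi)}-\ip{\Phi}{\mu}|<1/n$ for all
$\mu\in N$ and $\Phi\in\mc A''$. We thus have a net $(g_\alpha)$ in $C$ with
$g_\alpha(\Phi)\to\Phi$ weak$^*$ for every $\Phi$.

For all $\Phi,\Psi\in\mc A''$, $\mu\in\mc A'$ and scalars $\lambda$,
consider the affine maps which send $f\in C$ to
\begin{gather}
\ip{\mu}{f(\Phi)}-\ip{\Phi}{\mu}, \tag{a}\\
f(\Phi+\lambda\Psi)-f(\Phi)-\lambda f(\Psi), \tag{b}\\
f(\Psi)\cdot\mu-\Psi\cdot\mu. \tag{c}
\end{gather}
They take values in the scalars, in $\mc A$ and in $\mc A'$, respectively,
and each tends weakly to zero along $(g_\alpha)$. For (a) this is the choice
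of the net. Pairing (b) with $\mu\in\mc A'$ gives the limit
$\ip{\Phi+\lambda\Psi}{\mu}-\ip{\Phi}{\mu}-\lambda\ip{\Psi}{\mu}=0$. For
(c), let $\Lambda\in\mc A''$. By Arens regularity,
\[ \ip{\Lambda}{g_\alpha(\Psi)\cdot\mu}
   =\ip{\mu\cdot\Lambda}{g_\alpha(\Psi)}
   \longrightarrow\ip{\Lambda\atwo\Psi}{\mu}
   =\ip{\Lambda\aone\Psi}{\mu}=\ip{\Lambda}{\Psi\cdot\mu}. \]

Lemma~\ref{day} now gives $(f_i)$ in $C$ and $\mc U$ such that all the maps
(a), (b) and (c), evaluated at $f_i$, tend to zero in norm along $\mc U$.
Define
\[ K(\Phi)=(f_i(\Phi))\in(\mc A)_{\mc U}\qquad(\Phi\in\mc A''). \]
Then $K$ is linear by (b), satisfies (1) by (a), and satisfies (2) because
each $f_i$ fixes $\mc A$. It is an isometry, since
\[ \|\Phi\|=\|\sigma_{\mc U}(K(\Phi))\|\leq\|K(\Phi)\|
   =\lim_{i\to\mc U}\|f_i(\Phi)\|\leq\|\Phi\|. \]
Finally, using (c) and the boundedness of $(f_i(\Phi))$, and then (a), we
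get
\begin{align*}
\lim_{i\to\mc U}\ip{\mu}{f_i(\Phi)f_i(\Psi)}
 &=\lim_{i\to\mc U}\ip{f_i(\Psi)\cdot\mu}{f_i(\Phi)}
  =\lim_{i\to\mc U}\ip{\Psi\cdot\mu}{f_i(\Phi)}\\
 &=\ip{\Phi}{\Psi\cdot\mu}=\ip{\Phi\aone\Psi}{\mu}
\end{align*}
for every $\mu\in\mc A'$, which is (3).
\end{proof}

\section{Modules and weakly almost periodic functionals}

Apart from the treatment of (c) and the last calculation, the proof above
makes sense in any Banach space. Changing the list of affine maps therefore
gives other embedding theorems from \cite{Daws}.

Let $E$ be a Banach left $\mc A$-module. Then $\mc A$ acts coordinatewise on
$(E)_{\mc U}$, and acts on $E'$ and $E''$ by
$\ip{\mu\cdot a}{x}=\ip{\mu}{a\cdot x}$ and
$\ip{a\cdot\Phi}{\mu}=\ip{\Phi}{\mu\cdot a}$. The conventions for right
modules are symmetric. The next result is \cite[Theorem~3.2]{Daws}.

\begin{theorem}\label{modules}
Let $E$ be a Banach left module, right module or bimodule over a Banach
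algebra $\mc A$. For some countably-incomplete ultrafilter $\mc U$, the
canonical map $E\to(E)_{\mc U}$ extends to an isometric module homomorphism
$K:E''\to(E)_{\mc U}$ which is a right inverse of $\sigma_{\mc U}$.
\end{theorem}
\begin{proof}
Define $C$, $(g_\alpha)$, (a) and (b) as before, with $E$ in place of
$\mc A$. For a left module, replace (c) by the maps
\[ f\mapsto f(a\cdot\Phi)-a\cdot f(\Phi)\in E
   \qquad(a\in\mc A,\ \Phi\in E''). \]
These tend weakly to zero along $(g_\alpha)$, as pairing with $\mu\in E'$
gives the limit $\ip{a\cdot\Phi}{\mu}-\ip{\Phi}{\mu\cdot a}=0$. Hence the
map $K$ obtained from Lemma~\ref{day} satisfies
$K(a\cdot\Phi)=a\cdot K(\Phi)$, and its other properties follow as in
Theorem~\ref{main}. For a right module use
$f\mapsto f(\Phi\cdot a)-f(\Phi)\cdot a$, and for a bimodule use both
families.
\end{proof}

Taking $E=\mc A$ and keeping (c) in the list, we see that the map $K$ of
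Theorem~\ref{main} can also be made an $\mc A$-bimodule homomorphism.

For an arbitrary Banach algebra $\mc A$, let $\wap(\mc A')$ be the set of
$\mu\in\mc A'$ such that $\ip{\Phi\aone\Psi}{\mu}=\ip{\Phi\atwo\Psi}{\mu}$
for all $\Phi,\Psi\in\mc A''$. These are exactly the \emph{weakly almost
periodic} functionals, by a theorem of Pym \cite{Pym}. We obtain
\cite[Corollary~5.4]{Daws} in the following form.

\begin{theorem}
For every Banach algebra $\mc A$, there are a countably-incomplete
ultrafilter $\mc U$ and a linear isometry $K:\mc A''\to(\mc A)_{\mc U}$
satisfying (1) and (2) of Theorem~\ref{main}, and such that
\[ \ip{\sigma_{\mc U}(K(\Phi)K(\Psi))}{\mu}=\ip{\Phi\aone\Psi}{\mu}
   \qquad(\Phi,\Psi\in\mc A'',\ \mu\in\wap(\mc A')). \]
\end{theorem}
\begin{proof}
In the proof of Theorem~\ref{main}, keep all the maps (a) and (b), but
include (c) only for $\mu\in\wap(\mc A')$. Regularity was needed only for
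the equality $\ip{\Lambda\atwo\Psi}{\mu}=\ip{\Lambda\aone\Psi}{\mu}$, which
holds for these $\mu$. The last calculation, for a given $\mu$, uses (c)
only for that same $\mu$.
\end{proof}

\section{The Principle of Local Reflexivity}

No finite-dimensional information has been lost by working with nonlinear
maps. The following corollary contains \cite[Theorem~4.1]{Daws}, where $M_0$
is spanned by $M$ and $M\aone M$, and $N_0$ by $N$ and $M\cdot N$.

\begin{corollary}
Let $\mc A$ be an Arens regular Banach algebra and let $\epsilon>0$. Let
$M\subseteq M_0\subseteq\mc A''$ and $N\subseteq N_0\subseteq\mc A'$ be
finite-dimensional subspaces, with $M\aone M\subseteq M_0$. There is a
linear map $T:M_0\to\mc A$ such that:
\begin{enumerate}
\item $\ip{\mu}{T(\Phi)}=\ip{\Phi}{\mu}$ for $\Phi\in M_0$ and
   $\mu\in N_0$;
\item $T(a)=a$ for $a\in M_0\cap\mc A$;
\item $(1-\epsilon)\|\Phi\|\leq\|T(\Phi)\|\leq(1+\epsilon)\|\Phi\|$ for
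   $\Phi\in M_0$;
\item $|\ip{\mu}{T(\Phi\aone\Psi)-T(\Phi)T(\Psi)}|
   \leq\epsilon\|\mu\|\|\Phi\|\|\Psi\|$ for $\Phi,\Psi\in M$ and
   $\mu\in N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $(f_i)$, $\mc U$ and $K$ from the proof of Theorem~\ref{main}. Extend a
basis of $M_0\cap\mc A$ to a basis of $M_0$, and let $S_i:M_0\to\mc A$ be
the linear map which agrees with $f_i$ on this basis. The maps $S_i$ are
uniformly bounded and fix $M_0\cap\mc A$. As $K$ is linear,
$K(\Phi)=(S_i(\Phi))$ for $\Phi\in M_0$.

Let $\mu_1,\dots,\mu_r$ be a basis of $N_0$, choose $x_1,\dots,x_r\in\mc A$
with $\ip{\mu_j}{x_k}=\delta_{jk}$, and put
\[ T_i(\Phi)=S_i(\Phi)+\sum_{j=1}^r
   \big(\ip{\Phi}{\mu_j}-\ip{\mu_j}{S_i(\Phi)}\big)x_j
   \qquad(\Phi\in M_0). \]
The maps $T_i$ are linear and uniformly bounded, and satisfy (1) and (2).
The coefficients in the sum tend to zero along $\mc U$, so
$K(\Phi)=(T_i(\Phi))$. Theorem~\ref{main} now shows that, along $\mc U$,
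\begin{align*}
\|T_i(\Phi)\|-\|\Phi\|&\longrightarrow0 &&(\Phi\in M_0),\\
\ip{\mu}{T_i(\Phi\aone\Psi)-T_i(\Phi)T_i(\Psi)}&\longrightarrow0
   &&(\Phi,\Psi\in M,\ \mu\in N).
\end{align*}
Restrict each variable to its unit sphere, which is compact. There these
functions are Lipschitz with a constant independent of $i$, so both limits
are uniform. By homogeneity, some $T_i$ satisfies (3) and (4).
\end{proof}

\end{document}
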